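\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Prob}{Prob}

\title{The free boundary Schur process via a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Betea, Bouttier, Nejjar and Vuleti\'c showed that the Schur process with two
  free boundaries becomes pfaffian after an independent even shift, and they
  computed its kernel. We give a short proof of this theorem in full
  generality. We use the kernel as the coefficients of a linear combination of
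  fermions. This operator passes through the transfer matrices, and a
  telescoping sum shows that it annihilates one boundary or the other,
  depending on the position of a contour. A single residue then gives the
  pfaffian structure and the kernel at once. The argument needs no formula for
  the partition function, no Littlewood identity, no bosonization of the
  fermions and no elliptic pfaffian evaluation.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note is about the following random sequence of integer partitions,
introduced in \cite{BBNV}. The data are an integer $N\geq1$, two numbers
$u,v\geq0$, and specializations $\rho_1^\pm,\ldots,\rho_N^\pm$ of the algebra of
symmetric functions. A sequence
$\mu^{(0)}\subset\lambda^{(1)}\supset\mu^{(1)}\subset\cdots\subset
\lambda^{(N)}\supset\mu^{(N)}$ receives the weight
\begin{equation}\label{eq:weight}
  u^{|\mu^{(0)}|}\,v^{|\mu^{(N)}|}\prod_{\ell=1}^N
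  s_{\lambda^{(\ell)}/\mu^{(\ell-1)}}(\rho_\ell^+)\,
  s_{\lambda^{(\ell)}/\mu^{(\ell)}}(\rho_\ell^-).
\end{equation}
Dividing by the total weight $Z$ gives the \emph{free boundary Schur process}.
The main theorem of \cite{BBNV}, recalled as Theorem~\ref{thm:main} below,
expresses the correlation functions of a randomly shifted version of this
process as pfaffians of an explicit kernel built from theta functions. Our aim
is to prove it with as little machinery as possible.

\paragraph{Context and earlier proofs.}
The case $u=v=0$ is the Schur process, which Okounkov and Reshetikhin \cite{OR}
solved with the free fermion method of \cite{Oko}. With one free boundary, the
correlations were found by Borodin and Rains \cite{BR} through linear algebra,
and again by Ghosal \cite{Gho} through difference operators. The random shift
comes from Borodin's work on the periodic Schur process \cite{Bor}; Betea and
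Bouttier \cite{BB} later gave a simpler, fermionic proof of his result. The
theorem for two free boundaries has since been applied to half-space growth
models \cite{IMS,He}.

The only proof we know for two free boundaries is the original one
\cite[Section~3]{BBNV}, which has four stages. First, the transfer matrices are
eliminated by reflecting them infinitely many times between the boundaries,
following \cite{BCC}; each reflection is a skew Littlewood identity. Second, the
boundary states are written as exponentials of quadratic forms in the fermions.
Third, another infinite sequence of reflections, now of fermions, yields a Wick
lemma. Fourth, the two-point functions are evaluated by writing the fermions as
vertex operators and computing the partition function of an auxiliary process.
Reading \cite[Section~3.3.3]{BBNV} backwards, one can trade the second and third
stages for Okada's elliptic pfaffian identity \cite{Oka}.

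We keep the transfer matrices and the boundary states of \cite{BBNV}, but use
none of the four stages. We write a fermion as the difference of two explicit
linear combinations of fermions, of which one annihilates the right boundary and
the other the left boundary. Their coefficients are given by the kernel itself.
The only fact needed about the boundaries is Lemma~\ref{lem:boundary}, which is
a telescoping sum. The only theta function identity needed is the symmetry
$\theta(x)=\theta(q^2/x)$ of the defining product.

Several ingredients have precedents. Splitting a fermion in this way is the
classical route to Wick's theorem; see \cite{Gau} and \cite[Appendix~B]{BB} for
the related argument at finite temperature. Describing a state by the contour
integrals of fields that annihilate it is the idea behind the operator formalism
of conformal field theory \cite{AGMV}. Finally, Lemma~\ref{lem:boundary} is
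close to the fermionic reflection relations stated in a remark of
\cite[Section~3.2.1]{BBNV}, where they come from bosonization and serve to
relate the entries of the kernel to one another. Our lemma is proved directly,
and it also records a condition at the two fixed points of the reflection.

\paragraph{Outline.}
Section~\ref{sec:main} states the theorem and Section~\ref{sec:fermions} proves
it. Section~\ref{sec:conc} contains a few closing comments. The estimate that
makes all our sums absolutely convergent is in Appendix~\ref{sec:conv}.

\section{Main result}\label{sec:main}

\paragraph{Notations.}
We follow \cite[Chapter~I]{Mac} for symmetric functions. A specialization $\rho$
is encoded by
\[
  H(\rho;z):=\sum_{n\geq0}h_n(\rho)z^n
  =\exp\sum_{n\geq1}\frac{p_n(\rho)z^n}{n}.
\]
We define $s\rho$ by $H(s\rho;z)=H(\rho;sz)$, and $\rho^\pm$ by
$H(\rho^\pm;z)=\prod_{\ell=1}^N H(\rho^\pm_\ell;z)$. Throughout, $q:=uv$,
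$\Z':=\Z+\frac12$, and
\[
  (a_1,\ldots,a_m;p)_\infty:=\prod_{j=1}^m\prod_{n\geq0}(1-a_jp^n),\qquad
  \theta(x):=(x,q^2/x;q^2)_\infty,\qquad
  \theta_3(x;p):=\sum_{n\in\Z}p^{n^2/2}x^n.
\]

\paragraph{Assumptions.}
They are those of \cite{BBNV}. We take $0\leq u,v\leq1$ with $q<1$. Each
$\rho^\pm_\ell$ is nonnegative on skew Schur functions, and each
$H(\rho^\pm_\ell;\cdot)$ is holomorphic and nonzero in the disk of radius $R$,
for some $R>1$.

\paragraph{Point process.}
Fix a real $t\neq0$. Let $D$ be a random integer, independent of the partitions,
with $\Prob(D=d)=t^{2d}q^{2d^2}/\theta_3(t^2;q^4)$. The shifted configuration is
\[
  \mathfrak S_t:=\bigl\{\bigl(i,\lambda^{(i)}_j-j+\tfrac12+2D\bigr):
  1\leq i\leq N,\ j\geq1\bigr\}\subset\{1,\ldots,N\}\times\Z'.
\]

\paragraph{Correlations.}
Set
\begin{equation}\label{eq:F}
  F(i,z):=\frac{\prod_{\ell\leq i}H(\rho^+_\ell;z)}
  {\prod_{\ell\geq i}H(\rho^-_\ell;z^{-1})}
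  \prod_{n\geq1}\frac{H(\rho^-;u^2q^{2n-2}z)\,H(\rho^+;q^{2n}z)}
  {H(\rho^+;v^2q^{2n-2}z^{-1})\,H(\rho^-;q^{2n}z^{-1})},
\end{equation}
which is holomorphic and nonzero for $R^{-1}<|z|<R$. With
$\Lambda:=(q^2;q^2)_\infty^2/\theta_3(t^2;q^4)$ and
$P_\pm(z):=(\pm uz,\mp v/z;q)_\infty$, set
\begin{equation}\label{eq:kappa}
\begin{split}
  \kappa_{++}(z,w)&:=\frac{v^2}{t\,z^{1/2}w^{3/2}}\,
  \frac{\Lambda}{P_+(z)P_+(w)}\,\frac{\theta(w/z)}{\theta(u^2zw)}\,
  \theta_3\bigl((tzw/v^2)^2;q^4\bigr),\\
  \kappa_{+-}(z,w)&:=\frac{w^{1/2}}{z^{1/2}}\,
  \frac{\Lambda}{P_+(z)P_-(w)}\,\frac{\theta(u^2zw)}{\theta(w/z)}\,
  \theta_3\bigl((tz/w)^2;q^4\bigr),\\
  \kappa_{--}(z,w)&:=\frac{t\,v^2}{z^{1/2}w^{3/2}}\,
  \frac{\Lambda}{P_-(z)P_-(w)}\,\frac{\theta(w/z)}{\theta(u^2zw)}\,
  \theta_3\bigl((tv^2/(zw))^2;q^4\bigr).
\end{split}
\end{equation}
The labels $+,-$ stand for the labels $1,2$ of \cite{BBNV}, and we identify them
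with $\pm1$. When $q=0$ the formulas are understood by continuity, as made
explicit in \eqref{eq:unified} below.

\begin{thm}[{\cite[Theorem~2.5]{BBNV}}]\label{thm:main}
  The total weight $Z$ is finite and the point process $\mathfrak S_t$ is
  pfaffian: for every set $U$ of $n$ distinct points
  $(i_a,k_a)\in\{1,\ldots,N\}\times\Z'$,
  \begin{equation}\label{eq:pf}
    \Prob(U\subset\mathfrak S_t)=
    \pf\bigl[K(i_a,k_a;i_b,k_b)\bigr]_{1\leq a,b\leq n}.
  \end{equation}
  The $2\times2$ kernel $K$ is given by
  $K_{-+}(i,k;i',k')=-K_{+-}(i',k';i,k)$ and, for $(\eps,\eta)\neq(-,+)$, by
  \begin{equation}\label{eq:K}
    K_{\eps\eta}(i,k;i',k')=\frac1{(2\im\pi)^2}
    \oint_{|z|=r}\frac{\dx z}{z^{\eps k+1}}
    \oint_{|w|=r'}\frac{\dx w}{w^{\eta k'+1}}\,
    F(i,z)^\eps F(i',w)^\eta\,\kappa_{\eps\eta}(z,w).
  \end{equation}
  Here $\max(v,R^{-1})<r,r'<\min(R,u^{-1})$, with $r>r'$ if $i\leq i'$ and
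  $r<r'$ otherwise.
\end{thm}

The integrands are single-valued, since $k$ and $k'$ are half-integers. More
generally, when a function is $\sqrt w$ times a single-valued function, we call
it holomorphic if the latter is. We use
$\sqrt{sw^{\pm1}}=\sqrt s\,(\sqrt w)^{\pm1}$ for $s>0$.

\section{Proof via free fermions}\label{sec:fermions}

\subsection{Preliminaries}

\paragraph{One formula for the four entries.}
For all signs $\eps,\eta$, write
\begin{equation}\label{eq:unified}
  \kappa_{\eps\eta}(z,w)=\Lambda\,
  \frac{\Theta_{\eps\eta}(z,w)}{P_\eps(z)P_\eta(w)}
  \left(\sqrt{\frac zw}\,\frac{\theta(w/z)}{\theta(u^2zw)}\right)^{\eps\eta},
  \quad
  \Theta_{\eps\eta}(z,w):=\!\!\sum_{\substack{c,c'\in2\Z\\c-c'=\eps+\eta}}\!\!
  u^{c^2/2}v^{c'^2/2}(tz^\eps w^\eta)^{(c+c')/2}.
\end{equation}
This defines $\kappa_{-+}$, and it agrees with \eqref{eq:kappa}. Indeed, for
$c=2n$, the summands of $\Theta_{++}$, $\Theta_{+-}$ and $\Theta_{--}$ are
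$q^{2n^2}$ times $(tzw/v^2)^{2n-1}$, $(tz/w)^{2n}$ and $(tv^2/(zw))^{2n+1}$
respectively. Since
\[
  \sqrt{z/w}\;\theta(w/z)=\frac{z-w}{\sqrt{zw}}\,(q^2z/w,q^2w/z;q^2)_\infty,
  \qquad \theta(u^2zw)=(u^2zw,v^2/(zw);q^2)_\infty,
\]
we read off from \eqref{eq:unified} the two symmetries
\begin{equation}\label{eq:sym}
  \kappa_{\eps\eta}(z,w)=-\kappa_{\eta\eps}(w,z)
  =-\tilde\kappa_{-\eps,-\eta}(1/z,1/w),
\end{equation}
where $\tilde\kappa$ is $\kappa$ with $u$ and $v$ exchanged. We also see that,
in the domain $v<|z|,|w|<u^{-1}$, the only singularity is a simple pole at
$z=w$, present when $\eta=-\eps$. As $P_+(w)P_-(w)=\theta(u^2w^2)$ and
$\Theta_{\eps,-\eps}(w,w)=\theta_3(t^2;q^4)$, we have
\begin{equation}\label{eq:pole}
  \kappa_{\eps,-\eps}(z,w)\sim\frac{w}{z-w}\qquad(z\to w).
\end{equation}
In particular the kernel $K$ is antisymmetric, and \eqref{eq:K} depends on the
radii only through their order.

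\paragraph{Reduction to $0<u,v<1$.}
Pick $s$ with $\max(v,R^{-1})<s<\min(R,u^{-1})$, and replace
$(u,v,\rho^+_\ell,\rho^-_\ell)$ by $(su,v/s,s\rho^+_\ell,s^{-1}\rho^-_\ell)$.
The assumptions still hold, with the radius $R\min(s,s^{-1})>1$, and the weights
\eqref{eq:weight} are unchanged by homogeneity. The functions $F(i,z)$ and
$\kappa(z,w)$ become $F(i,sz)$ and $\kappa(sz,sw)$. Hence $K_{\eps\eta}$ is
multiplied by $s^{\eps k+\eta k'}$, which does not affect the pfaffian. We may
therefore assume $u,v<1$. Once $Z$ is known to be finite for $0<u,v<1$, both
sides of \eqref{eq:pf} are continuous in $(u,v)\in[0,1)^2$, by dominated
convergence and by \eqref{eq:unified}. So from now on $0<u,v<1$.

\paragraph{Fock space.}
The material of this paragraph is standard; see \cite[Appendix~A]{Oko} and
\cite{OR}. The basis vectors $\ket S=\ket{\lambda,c}$ are indexed by the sets
$S=\{\lambda_j-j+\frac12+c:j\geq1\}$, with $\lambda$ a partition and $c\in\Z$.
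These are the subsets of $\Z'$ that differ from $\Z'_{<0}$ in finitely many
places. The \emph{charge} of $S$ is $C(S)=c$ and its \emph{energy} is
$E(S)=|\lambda|+c^2/2$. Adding an element $k$ to $S$ adds $1$ to the charge and
$k$ to the energy. For integers $m\ll0$ we have $|S\cap(m,\infty)|=C(S)-m$.

Operators are matrices in this basis. The nonzero entries of the fermions
$\psi^\pm_k$, $k\in\Z'$, are
\[
  \bra{S\cup\{k\}}\psi^+_k\ket S=\bra S\psi^-_k\ket{S\cup\{k\}}
  =(-1)^{|S\cap(k,\infty)|}\qquad(k\notin S).
\]
They satisfy $\{\psi^\eps_k,\psi^\eta_{k'}\}=\delta_{\eps,-\eta}\delta_{k,k'}$,
and $\psi^+_k\psi^-_k$ projects onto the sets containing $k$. The transfer
matrices $\Gamma_\pm(\rho)$ preserve the charge and have entries
$\bra{\mu,c}\Gamma_+(\rho)\ket{\lambda,c}
=\bra{\lambda,c}\Gamma_-(\rho)\ket{\mu,c}=s_{\lambda/\mu}(\rho)$. With
$\psi^\eta(w):=\sum_k\psi^\eta_kw^{\eta k}$, one has coefficientwise
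\begin{equation}\label{eq:comm}
  \Gamma_\pm(\rho)\,\psi^\eta(w)=
  H(\rho;w^{\pm1})^\eta\,\psi^\eta(w)\,\Gamma_\pm(\rho).
\end{equation}
As in \cite{BBNV}, the boundaries are represented by
\[
  \ket{v,t}:=\sum_{C(S)\text{ even}}t^{C(S)/2}v^{E(S)}\ket S
\]
and by the transpose $\bra{u,t}$ of $\ket{u,t}$.

\paragraph{Fields and their symbols.}
A \emph{field} is an operator $\phi=\sum_k(a_k\psi^+_k+b_k\psi^-_k)$ whose
coefficients decay exponentially in $|k|$. Its \emph{symbol} is the pair of
functions $A_\eta(w):=\{\phi,\psi^\eta(w)\}$, that is,
\[
  A_+(w)=\sum_{k\in\Z'}b_kw^k,\qquad A_-(w)=\sum_{k\in\Z'}a_kw^{-k}.
\]
Any two functions with half-integer powers that are holomorphic near the unit
circle form the symbol of a unique field. By Lemma~\ref{lem:conv}, products of
fields, transfer matrices and boundary states are absolutely convergent sums, so
we may regroup them freely.

The field $\phi$ is the constant term of $A_-(w)\psi^+(w)+A_+(w)\psi^-(w)$.
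Hence \eqref{eq:comm} gives
\begin{equation}\label{eq:transport}
  \phi\,\Gamma_\pm(\rho)=\Gamma_\pm(\rho)\,\phi',\qquad
  \text{where $\phi'$ has symbol }H(\rho;w^{\pm1})^\eta A_\eta(w).
\end{equation}
The rearrangement involved is legitimate: the coefficients of $A_\eta$ and of
$H^{\pm1}$ are summable, and each entry of $\psi^\eta_k\Gamma_\pm(\rho)$ is
bounded in $k$ by \eqref{eq:tame}.

\subsection{Fields that annihilate a free boundary}

\begin{lem}\label{lem:boundary}
  Let $g$ be holomorphic near the annulus $v\leq|x|\leq v^{-1}$, with
  $g(1)=g(-1)$. If the symbol of a field $\phi$ satisfies
  \begin{equation}\label{eq:refl}
    A_\eta(vx^\eta)=\frac{t^{-(1+\eta)/2}\,g(x)}{\sqrt x\,(1+\eta x)}
    \qquad\text{for $\eta=\pm$ and $|vx^\eta|=1$,}
  \end{equation}
  then $\phi\ket{v,t}=0$.
\end{lem}

\begin{proof}
  Let $\gamma=g(1)/2$. Since $g(1)=g(-1)$, we can write
  \[
    \frac{g(x)}{1-x^2}=\frac\gamma{1-x}+\frac\gamma{1+x}+\sum_{m\in\Z}f_mx^m,
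  \]
  with a Laurent series that converges on the annulus. Thus $f_m\to0$ as
  $m\to\pm\infty$. Put $y_m:=f_m+\gamma$ for $m\geq0$ and
  $y_m:=f_m-(-1)^m\gamma$ for $m<0$. In other words, we expand $1/(1-x)$ in
  powers of $x$ and $1/(1+x)$ in powers of $x^{-1}$. Then
  $(1-x)\sum_my_mx^m$ is the Laurent series of $g(x)/(1+x)$ on $|x|=v^{-1}$, and
  $(1+x)\sum_my_mx^m$ is that of $g(x)/(1-x)$ on $|x|=v$. So \eqref{eq:refl}
  says that
  \[
    t\,b_kv^k=y_{k+1/2}-y_{k-1/2},\qquad a_kv^{-k}=y_{k+1/2}+y_{k-1/2}.
  \]

  The vector $\phi\ket{v,t}$ is supported on the sets $T$ of odd charge. Fix
  such a set, and let $\sigma_m:=(-1)^{|T\cap(m,\infty)|}$ for $m\in\Z$. By
  definition of the fermions,
  \[
    \bra T\phi\ket{v,t}=t^{(C(T)-1)/2}v^{E(T)}
    \Bigl(\sum_{k\in T}\sigma_{k+1/2}\,a_kv^{-k}
    +\sum_{k\notin T}\sigma_{k+1/2}\,t\,b_kv^k\Bigr).
  \]
  Now $\sigma_{k-1/2}$ equals $-\sigma_{k+1/2}$ if $k\in T$, and
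  $\sigma_{k+1/2}$ otherwise. In both cases the term of index $k$ is
  $\sigma_{k+1/2}y_{k+1/2}-\sigma_{k-1/2}y_{k-1/2}$, so the sum telescopes. For
  $m\gg0$ we have $\sigma_m=1$. For $m\ll0$ we have
  $\sigma_m=(-1)^{C(T)-m}=-(-1)^m$. Thus $\sigma_my_m$ tends to $\gamma$ at both
  ends, and the sum is zero.
\end{proof}

The function $\kappa$, viewed as a symbol in its second variable, has exactly
this form.

\begin{lem}\label{lem:kernel}
  Let $G$ be holomorphic and nonzero near the closed unit disk. For $\eps=\pm$
  and $1<|z|<u^{-1}$, the field with symbol
  $\bigl(G(w)/G(v^2/w)\bigr)^\eta\kappa_{\eps\eta}(z,w)$ annihilates
  $\ket{v,t}$.
\end{lem}

\begin{proof}
  Substitute $w=vx^\eta$ and use $\theta(u^2zw)=\theta(v^2/(zw))$. The factors
  that depend on $w$ become
  \begin{align*}
    \bigl(G(w)/G(v^2/w)\bigr)^\eta&=G(vx)/G(v/x),\\
    P_\eta(w)&=x^{-(1+\eta)/2}\,(1+\eta x)\,(qx,-q/x;q)_\infty,\\
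    \left(\sqrt{\frac zw}\,\frac{\theta(w/z)}{\theta(u^2zw)}\right)^{\eps\eta}
    &=(z/v)^{\eps\eta/2}\,x^{-\eps/2}
    \left(\frac{\theta(vx/z)}{\theta(v/(xz))}\right)^{\eps},\\
    \Theta_{\eps\eta}(z,w)&=(v/z)^{\eps\eta/2}\,z^{-1/2}\,
    (tx)^{-(\eps+\eta)/2}\,\vartheta(x),
  \end{align*}
  where $\vartheta(x):=\sum_{c\in2\Z}u^{c^2/2}v^{(c-\eps)^2/2}(tz^\eps x)^c$.
  For the last line, put $c'=c-\eps-\eta$ in \eqref{eq:unified}; the exponent of
  $v$ is then $c'^2/2+\eta(c+c')/2=(c-\eps)^2/2+\eps\eta/2$. Inserting these
  expressions in the symbol gives \eqref{eq:refl}, with the same function
  \[
    g(x)=\frac{\Lambda\,t^{(1-\eps)/2}}{\sqrt z\,P_\eps(z)}\cdot
    \frac{x^{1-\eps}\,\vartheta(x)}{(qx,-q/x;q)_\infty}\cdot
    \left(\frac{\theta(vx/z)}{\theta(v/(xz))}\right)^{\eps}\cdot
    \frac{G(vx)}{G(v/x)}
  \]
  for both values of $\eta$. On the annulus $v\leq|x|\leq v^{-1}$ we have
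  $|qx^{\pm1}|\leq u<1$, $q^2<|vx^{\pm1}/z|<1$ and $|vx^{\pm1}|\leq1$, so $g$ is
  holomorphic there. The function $x^{1-\eps}\vartheta(x)$ is even. At $x=\pm1$
  the Pochhammer symbol is $(q,-q;q)_\infty$ and the last two factors are $1$.
  Hence $g(1)=g(-1)$, and Lemma~\ref{lem:boundary} applies.
\end{proof}

\subsection{Splitting a fermion}

Number the transfer matrices as $\Gamma_{2\ell-1}:=\Gamma_+(\rho^+_\ell)$ and
$\Gamma_{2\ell}:=\Gamma_-(\rho^-_\ell)$. For $0\leq\tau\leq2N$, define $F_\tau$
by the right-hand side of \eqref{eq:F}, with the conditions $\ell\leq i$ and
$\ell\geq i$ replaced by $2\ell-1\leq\tau$ and $2\ell>\tau$. Then
$F_{2i-1}=F(i,\cdot)$, and $F_\tau/F_{\tau-1}$ is the factor $H$ that
\eqref{eq:comm} attaches to $\Gamma_\tau$. At the two ends,
\begin{equation}\label{eq:ends}
\begin{aligned}
  F_{2N}(w)&=\frac{G(w)}{G(v^2/w)},\qquad&
  G(w)&:=\prod_{n\geq0}H(\rho^+;q^{2n}w)\,H(\rho^-;u^2q^{2n}w),\\
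  \frac1{F_0(1/w)}&=\frac{\tilde G(w)}{\tilde G(u^2/w)},\qquad&
  \tilde G(w)&:=\prod_{n\geq0}H(\rho^-;q^{2n}w)\,H(\rho^+;v^2q^{2n}w),
\end{aligned}
\end{equation}
and both $G$ and $\tilde G$ are holomorphic and nonzero for $|w|<R$.

Fix $r$ with $1<r<\min(R,u^{-1},v^{-1})$. For $|z|=r^{\pm1}$, let
$\chi^\eps_\tau(z)$ be the field with symbol
\[
  \{\chi^\eps_\tau(z),\psi^\eta(w)\}=F_\tau(w)^\eta\,\kappa_{\eps\eta}(z,w)
  \qquad(|w|=1).
\]
By Cauchy's estimates its coefficients decay uniformly in $z$, so integration
over $z$ commutes with all our sums.

\begin{prop}\label{prop:split}
  The fields $\chi^\eps_\tau(z)$ have the following properties.
  \begin{enumerate}
  \item[(i)] $\chi^\eps_{\tau-1}(z)\,\Gamma_\tau=\Gamma_\tau\,\chi^\eps_\tau(z)$
    for $1\leq\tau\leq2N$.
  \item[(ii)] $\chi^\eps_{2N}(z)\ket{v,t}=0$ for $|z|=r$, and
    $\bra{u,t}\chi^\eps_0(z)=0$ for $|z|=r^{-1}$.
  \item[(iii)] For all $\tau$ and $k$,
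    \[
      \psi^\eps_k=\frac1{2\im\pi}
      \Bigl(\oint_{|z|=r}-\oint_{|z|=r^{-1}}\Bigr)
      \frac{\dx z}{z^{\eps k+1}}\,F_\tau(z)^\eps\,\chi^\eps_\tau(z).
    \]
  \end{enumerate}
\end{prop}

\begin{proof}
  Item (i) is \eqref{eq:transport}. The first half of (ii) is
  Lemma~\ref{lem:kernel} combined with \eqref{eq:ends}. For the second half,
  note that transposition exchanges $\psi^+_k$ and $\psi^-_k$, so it turns a
  symbol $A_\eta(w)$ into $A_{-\eta}(1/w)$. By \eqref{eq:sym} and
  \eqref{eq:ends}, the transpose of $\chi^\eps_0(z)$ has symbol
  $-\bigl(\tilde G(w)/\tilde G(u^2/w)\bigr)^\eta\,
  \tilde\kappa_{-\eps,\eta}(1/z,w)$. It annihilates $\ket{u,t}$ by
  Lemma~\ref{lem:kernel} with $u$ and $v$ exchanged.

  For (iii), we compute the symbol of the right-hand side. By \eqref{eq:pole}
  and the residue theorem it equals $\delta_{\eps,-\eta}w^{\eta k}$, which is
  the symbol of $\psi^\eps_k$.
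\end{proof}

\subsection{Pfaffian correlations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Consider triples $\xi_j=(i_j,k_j,\eps_j)$ with $i_1\leq\cdots\leq i_m$. Let
  $\langle\xi_1\cdots\xi_m\rangle$ be the number obtained from
  $\bra{u,t}\Gamma_1\cdots\Gamma_{2N}\ket{v,t}$ by inserting the fermions
  $\psi^{\eps_j}_{k_j}$ in this order, the $j$-th one between $\Gamma_{2i_j-1}$
  and $\Gamma_{2i_j}$. With no insertion, expanding the matrix product gives
  \[
    \langle\,\rangle=\sum_{c\in2\Z}t^cq^{c^2/2}\,Z=\theta_3(t^2;q^4)\,Z,
  \]
  so $Z$ is finite by Lemma~\ref{lem:conv}. After normalization, the terms of
  this expansion give the joint law of the partitions and of $c=2D$. List the
  points of $U$ by weakly increasing abscissa, and attach to the point
  $(i,k)$ the two consecutive triples $(i,k,+)$ and $(i,k,-)$. As
  $\psi^+_k\psi^-_k$ tests for a particle at $k$, we get
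  \[
    \Prob(U\subset\mathfrak S_t)=
    \langle\xi_1\cdots\xi_{2n}\rangle/\langle\,\rangle.
  \]

  In any $\langle\xi_1\cdots\xi_m\rangle$, apply
  Proposition~\ref{prop:split}(iii) to the leftmost fermion, with
  $\tau=2i_1-1$. On the inner circle, the field $\chi$ moves to the left by (i)
  and gives zero by (ii). On the outer circle, we move it to the right, where it
  again gives zero. Each time it crosses a fermion on the way, it changes sign
  and leaves behind an anticommutator, which is a coefficient of its symbol.
  Therefore
  \begin{equation}\label{eq:rec}
    \langle\xi_1\cdots\xi_m\rangle=\sum_{j=2}^m(-1)^jL_{1j}\,
    \langle\xi_2\cdots\xi_{j-1}\xi_{j+1}\cdots\xi_m\rangle,
  \end{equation}
  where, for $j<l$,
  \[
    L_{jl}:=\frac1{(2\im\pi)^2}\oint_{|z|=r}\frac{\dx z}{z^{\eps_jk_j+1}}
    \oint_{|w|=1}\frac{\dx w}{w^{\eps_lk_l+1}}\,
    F(i_j,z)^{\eps_j}F(i_l,w)^{\eps_l}\,\kappa_{\eps_j\eps_l}(z,w).
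  \]
  Equation~\eqref{eq:rec} is the expansion of a pfaffian along its first row. By
  induction, $\Prob(U\subset\mathfrak S_t)=\pf L$, where $L$ is extended
  antisymmetrically.

  It remains to check that $L_{jl}=K_{\eps_j\eps_l}(i_j,k_j;i_l,k_l)$ for $j<l$.
  If $(\eps_j,\eps_l)\neq(-,+)$, this is \eqref{eq:K}, because $i_j\leq i_l$. If
  $(\eps_j,\eps_l)=(-,+)$, the first symmetry in \eqref{eq:sym} shows that
  $-K_{+-}(i_l,k_l;i_j,k_j)$ is the integral defining $L_{jl}$, except that the
  circles are nested the other way when $i_j=i_l$. In that case $k_j\neq k_l$,
  since $\xi_j$ and $\xi_l$ come from different points of $U$. By
  \eqref{eq:pole}, the two nestings then differ by
  $\frac1{2\im\pi}\oint w^{k_j-k_l-1}\dx w=0$.
\end{proof}

\section{Conclusion}\label{sec:conc}

The proof verifies the formula of \cite{BBNV} rather than discovering it, but it
accounts for its shape. The two boundaries act on symbols through the
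reflections $w\mapsto v^2/w$ and $w\mapsto1/(u^2w)$. Their composition is the
dilation by $q^2$, which is the nome of $\theta$. The parity of the shift is
what makes the two ends of the telescoping sum cancel. The infinite product in
$F$ is what makes $F_{2N}$ and $F_0$ turn into their inverses under the
respective reflections.

Nonnegativity of the specializations served only to obtain a probability
measure. The recursion \eqref{eq:rec} holds for all complex specializations that
satisfy the analyticity assumption.

\appendix

\section{Convergence}\label{sec:conv}

Here $0<u,v<1$. Call a matrix $M$ \emph{tame} if, for some $B,\delta>0$ and all
$S,S'$,
\begin{equation}\label{eq:tame}
  |\bra SM\ket{S'}|\leq
  B\exp\Bigl(B\sqrt{E(S)+E(S')}-\delta\,|E(S)-E(S')|\Bigr).
\end{equation}

\begin{lem}\label{lem:conv}
  Fields and the matrices $\Gamma_\pm(\rho^\pm_\ell)$ are tame. Let
  $M_1,\ldots,M_m$ be tame, and let each of $X,Y$ be a basis vector or a
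  boundary state. Then the sum over $S_0,\ldots,S_m$ that defines
  $\bra XM_1\cdots M_m\ket Y$ converges absolutely, with a majorant that depends
  on the $M_j$ only through the constants in \eqref{eq:tame}.
\end{lem}

\begin{proof}
  A field is tame because $\psi^\pm_k$ changes the energy by $\pm k$. For the
  transfer matrices we use the bound
  \begin{equation}\label{eq:schurbound}
    |s_{\lambda/\mu}(\rho)|\leq
    \exp\Bigl(\sqrt{|\lambda|}\,\sum_{n\geq1}|p_n(\rho)|/n\Bigr).
  \end{equation}
  To prove it, consider the symmetric functions of degree at most $|\lambda|$,
  with the Hall inner product. Let $Q_n$ be multiplication by $p_n$ followed by
  truncation to this space. The $p_\nu$ are orthogonal and
  $\|p_np_\nu\|^2/\|p_\nu\|^2=n(1+m_n(\nu))\leq n+|\nu|$, where $m_n(\nu)$ is
  the multiplicity of $n$ in $\nu$. Hence $\|Q_n\|\leq\sqrt{|\lambda|}$. By the
  Cauchy identity \cite[I.4--I.5]{Mac}, $s_{\lambda/\mu}(\rho)$ is the
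  coefficient of $s_\lambda$ in $\exp\bigl(\sum_np_n(\rho)Q_n/n\bigr)s_\mu$.
  The Schur functions are orthonormal, so \eqref{eq:schurbound} follows.

  Now apply \eqref{eq:schurbound} to $s\rho$, with $1<s<R$. The series is finite
  because $\log H(\rho;\cdot)$ is holomorphic in the disk of radius $R$. The
  left-hand side is $s^{|\lambda|-|\mu|}|s_{\lambda/\mu}(\rho)|$. This gives
  \eqref{eq:tame} with $\delta=\log s$.

  Finally, since $|C(S)|\leq\sqrt{2E(S)}$, the coefficients of $X$ and $Y$ are
  $O(e^{-\delta E(S)})$ for some $\delta>0$, which we may take to be valid for
  all the $M_j$ as well. Let $E^*:=\max_jE(S_j)$. Then
  $E(S_0)+\sum_j|E(S_j)-E(S_{j-1})|\geq E^*$, so the general term of the sum is
  $O(e^{B'\sqrt{E^*}-\delta E^*})$ for some $B'$. It is therefore
  $O(e^{-\delta'\sum_jE(S_j)})$ with $\delta'=\delta/(2m+2)$. This is summable,
  as $\sum_Se^{-\delta'E(S)}=\prod_{k\in\Z'_{>0}}(1+e^{-\delta'k})^2<\infty$.
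\end{proof}

\end{document}
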